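\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\z}{\zeta}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Contour Proof of Zagier's Conjecture on $\zeta(3,1,\dots,3,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiple zeta values, Zagier--Broadhurst formula,
          iterated integrals, cyclic insertion.}

\begin{abstract}
The evaluation $\z(\{3,1\}^n)=2\pi^{4n}/(4n+2)!$, conjectured by Zagier,
is usually obtained by combining a quadratic identity with Euler's
product for the sine or with Gauss's hypergeometric sum. Here we give a
one-page proof that needs none of these. A sum of four iterated integrals
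from $x$ to $1-x$ is locally constant, and the formula is the value of
its jump at $x=0$. The same argument proves the cyclic insertion identity.
\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

This note concerns the nested sums
\[
   \z(s_1,\dots,s_k):=\sum_{n_1>\cdots>n_k>0}\;\prod_{j=1}^k n_j^{-s_j},
\]
known as \emph{multiple zeta values}. The $s_j$ are positive integers with
$s_1\ge2$, and the empty string is given the value $1$. Writing $\{X\}^n$
for $n$ copies of a string $X$, Zagier~\cite{Zag} conjectured that
\begin{equation}
   \z(\{3,1\}^n)=\frac{2\pi^{4n}}{(4n+2)!},\qquad 0\le n\in\Z.
   \label{zagier}
\end{equation}

The first proof, due to Broadhurst and modified by Zagier, appears in the
paper of Borwein, Bradley, Broadhurst and
Lison\v ek~\cite[Section~11]{BBBL}. It factors a generating function into
two hypergeometric series and evaluates each by Gauss's theorem. The same
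authors gave a second proof by counting shuffles~\cite{BBBLc}, a method
extended in~\cite{BB,Mun,Zhao}. The count can be replaced by a computation
with a small automaton~\cite[Section~11]{Wald}, and this gives the
shortest earlier proof known to us. All of these arguments have three
parts. Either coefficientwise or through generating functions, one
establishes
\begin{equation}
   4^n\z(\{3,1\}^n)=\sum_{r=-n}^n(-1)^r\z(\{2\}^{n-r})\,\z(\{2\}^{n+r});
   \label{quadratic}
\end{equation}
one imports the evaluation~\cite{Hoff}
\begin{equation}
   \z(\{2\}^m)=\frac{\pi^{2m}}{(2m+1)!},
   \label{twos}
\end{equation}
which is equivalent to Euler's product for the sine; and one sums the
resulting convolution of factorials. The block shuffle identities of
Hirose and Sato~\cite{HS1} give a different reduction of~(\ref{zagier})
to~(\ref{twos}).

We shall see that all three parts can be dropped. Our proof treats one $n$
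at a time, with no induction on $n$, generating function, shuffle product
or special function. It assumes the value of no zeta sum, not even
$\z(2)$. We integrate four words along a path in the upper half-plane
from $x$ to $1-x$, and find that their sum does not depend on $x<0$.
Letting $x\to-\infty$ and $x\to0$ gives the two sides of
\[
   4\,\frac{(-\pi i)^{4n+2}}{(4n+2)!}
   =\left(\tfrac12+1+\tfrac12\right)(-\pi i)^2\,\z(\{3,1\}^n),
\]
which is~(\ref{zagier}). Thus $\pi$ enters as the angle of a semicircle,
and $1/(4n+2)!$ as the volume of a simplex.

The work closest to ours in method is a recent paper of Hirose and
Sato~\cite{HS2}, in which cyclic sums of this kind are defined and
differentiated for another purpose. The contour is the one behind
Drinfeld's hexagon relation~\cite{Drin}. Remarks~\ref{credit} state these
debts precisely. The identities proved here are all known; what we offer
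is the proof.

Section~\ref{S2} recalls the basic rules for iterated integrals, and
Section~\ref{S3} contains the whole proof of~(\ref{zagier}). The later
sections are supplements. In Section~\ref{S4} we change the words and
obtain the cyclic insertion identity, including~(\ref{twos}). In
Section~\ref{S5} we verify the hypergeometric factorization
of~\cite{BBBL} by hand.

\section{Iterated Integrals}
\label{S2}

Everything in this section is standard~\cite{Chen}. A \emph{word} is a
finite string in the two \emph{letters}
\[
   a:=\frac{dz}{z},\qquad b:=\frac{dz}{z-1}.
\]
Note that the substitution $z\mapsto1-z$ exchanges $a$ and $b$. Both forms
are holomorphic on the simply connected domain $\Omega$ obtained by
cutting the plane vertically downwards from $0$ and from $1$. For
$x,y\in\Omega$ and letters $c_1,\dots,c_m$, put
\begin{equation}
   \int_x^y c_1\cdots c_m
   :=\int_{1>t_1>\cdots>t_m>0}\;\prod_{j=1}^m c_j(\gamma(t_j)),
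   \label{simplex}
\end{equation}
where $\gamma:[0,1]\to\Omega$ is a piecewise smooth path from $x$ to $y$,
and $c_j(\gamma(t))$ is the form $c_j$ with $z=\gamma(t)$. The empty word
has integral $1$. Since~(\ref{simplex}) is the result of taking $m$
successive primitives in $\Omega$, it does not depend on $\gamma$. Its
modulus is at most $\prod_j\int_\gamma|c_j|$.

Integrating last over $t_1$, or last over $t_m$, gives the derivatives
with respect to the endpoints:
\begin{equation}
   d\int_x^y c_1\cdots c_m
   =c_1(y)\int_x^y c_2\cdots c_m-c_m(x)\int_x^y c_1\cdots c_{m-1}.
   \label{diff}
\end{equation}
If the path passes through $z$, then splitting the simplex according to
the number of variables beyond that point gives
\begin{equation}
   \int_x^y w=\sum_{w=uv}\bigg(\int_z^y u\bigg)\bigg(\int_x^z v\bigg).
   \label{split}
\end{equation}

Finally, integration from $0$ against $-b$ sends $z^m$ to
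$\sum_{l>m}z^l/l$, and integration against $a$ sends $z^l$ to $z^l/l$.
Starting from $z^0$, we obtain Kontsevich's representation~\cite{Zag}
\begin{equation}
   \z(s_1,\dots,s_k)=(-1)^k\int_0^1 a^{s_1-1}b\cdots a^{s_k-1}b.
   \label{kont}
\end{equation}
The integrand has constant sign, so this integral is the limit of
$\int_\eps^{1-\eps}$ as $\eps\to0+$.

\section{Proof of the Conjecture}
\label{S3}

\begin{theorem}
\label{main}
If $n$ is a nonnegative integer, then $\z(\{3,1\}^n)=2\pi^{4n}/(4n+2)!$.
\end{theorem}

\begin{proof}
The case $n=0$ is trivial. Let $n\ge1$, $N:=4n+2$ and $U:=(aabb)^n$, so
that $\z(\{3,1\}^n)=\int_0^1U$. The periodic sequence
$c_1c_2c_3\cdots=aabbaabb\cdots$ contains four words
$w_j:=c_j\cdots c_{j+N-1}$ of length $N$, namely
\[
   w_1=Uaa,\qquad w_2=(abba)^nab,\qquad w_3=bbU,\qquad w_4=bUa.
\]
For real $x\ne0,1$, put
\[
   T(x):=\sum_{j=1}^4\int_x^{1-x}w_j.
\]

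\emph{Step 1: $T$ is locally constant.} The letters $c_j$ and $c_{j+N}$
are different, so $c_j(1-x)=c_{j+N}(x)$. Hence~(\ref{diff}) gives
\[
   dT=\sum_{j=1}^4\bigg(c_{j+N}(x)\int_x^{1-x}c_{j+1}\cdots c_{j+N-1}
      -c_{j+N-1}(x)\int_x^{1-x}c_j\cdots c_{j+N-2}\bigg).
\]
The sum telescopes over a full period, so $dT=0$.

\emph{Step 2: the values of $T$.} For $0<x<1$ we have
$T(x)=T(\frac12)=0$. For $x=\frac12-R<0$, integrate along the semicircle
$z=\frac12-Re^{-\pi it}$, $0\le t\le1$. On it both letters are
$(-\pi i+O(1/R))\,dt$, and the simplex in~(\ref{simplex}) has volume
$1/N!$. Letting $R\to\infty$, we find that
\begin{equation}
   T(x)=4\,\frac{(-\pi i)^N}{N!}=-\frac{4\pi^N}{N!}
   \qquad\text{for all }x<0.
   \label{outside}
\end{equation}

\emph{Step 3: the jump at $0$.} Go from $-\eps$ to $1+\eps$ along the real
axis, passing above $0$ and $1$ on semicircles of radius $\eps$. On the
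first semicircle $a=-\pi i\,dt$ and $b=O(\eps)\,dt$. So the word $a^q$ has
integral $(-\pi i)^q/q!$ there, and a word containing $b$ has integral
$O(\eps)$. The same holds on the second semicircle with $a$ and $b$
exchanged. On the segment between them, a word of length at most $N$ has a
real integral of size $O(|\log\eps|^N)$. By~(\ref{split}), every word $w$
of length $N$ therefore satisfies
\begin{equation}
   \int_{-\eps}^{1+\eps}w
   =\sum_{w=b^pua^q}\frac{(-\pi i)^{p+q}}{p!\,q!}\int_\eps^{1-\eps}u
    \;+\;O(\eps|\log\eps|^N),
   \label{indent}
\end{equation}
where the sum is over all factorizations of the indicated form with
$p,q\ge0$.

Add~(\ref{indent}) over $w_1,\dots,w_4$. The terms with $p+q=0$ sum to
$T(\eps)=0$, and those with $p+q=1$ are purely imaginary. Since $U$ and
$w_2$ begin with $a$ and end with $b$, the only other factorizations are
$U\cdot a^2$, $b\cdot U\cdot a$ and $b^2\cdot U$. Taking real parts and
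using~(\ref{outside}), we get
\[
   -\frac{4\pi^N}{N!}
   =-\pi^2\left(\tfrac12+1+\tfrac12\right)\int_\eps^{1-\eps}U
    \;+\;O(\eps|\log\eps|^N).
\]
As $\eps\to0$, this becomes $\int_0^1U=2\pi^{N-2}/N!$.
\end{proof}

\begin{remarks}
\label{credit}
In the language of Hirose and Sato~\cite[Section~1.6]{HS2}, $T(x)$ is an
iterated integral on a $g$-loop, with $g(z)=1-z$. Step~1 is a special case
of the differentiation formula in the proof of their Lemma~2.1; it is a
form of the classical fact that the trace of a monodromy does not depend
on the base point. Step~2 is the analogue for a semicircle of their
Proposition~3.1, where closed loops are shrunk to a puncture. They use
these sums, together with Stokes' theorem, to generalize the cyclic sum
formula of Hoffman and Ohno. The expansion~(\ref{indent}) is also
standard, and accounts for the exponential factors in the hexagon
relation~\cite{Drin}. What we have not seen elsewhere is the observation
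that the real part of the jump of $T$ isolates $\z(\{3,1\}^n)$, and so
evaluates it.
\end{remarks}

\section{Generalizations by Cyclic Insertion}
\label{S4}

Very little about the sequence $aabbaabb\cdots$ was used above. Keeping
only what is needed leads to the following result.

\begin{theorem}
\label{general}
Let $N\ge2$, and let $(c_j)_{j\in\Z}$ be a sequence of letters such that
$c_{j+N}\ne c_j$ for all $j$, and no three consecutive letters are equal.
Then
\[
   \sum_{\substack{1\le j\le2N\\ c_j=c_{j+1}=b}}
   \int_0^1c_{j+2}\cdots c_{j+N-1}
   =\operatorname{Re}\frac{(\pi i)^{N-2}}{(N-1)!}.
\]
\end{theorem}

\begin{proof}
The sequence has period $2N$. Put $w_k:=c_k\cdots c_{k+N-1}$ and
$T(x):=\sum_{k=1}^{2N}\int_x^{1-x}w_k$. Steps~1 and~2 now show that $T=0$
on $(0,1)$ and $T=2N(-\pi i)^N/N!$ on $(-\infty,0)$.

For $p+q\le N$, the word $w_k$ has the form $b^pua^q$ exactly when the
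$p+q$ letters $c_{k-q},\dots,c_{k+p-1}$ all equal $b$. Hence $p+q\le2$.
The factorizations with $p+q=2$ come in threes: each $j$ modulo $2N$ with
$c_j=c_{j+1}=b$ gives $k=j+q$ for $q=0,1,2$, always with the middle word
$u_j:=c_{j+2}\cdots c_{j+N-1}$. Since $c_{j+2}=c_{j-1}=a$, this word is
empty or else begins with $a$ and ends with $b$. So $\int_0^1u_j$
converges, by~(\ref{kont}). Adding~(\ref{indent}) over the $w_k$, taking
real parts and letting $\eps\to0$ as before, we obtain
\[
   \operatorname{Re}\frac{2N(-\pi i)^N}{N!}=-2\pi^2\sum_j\int_0^1u_j,
\]
which is the assertion.
\end{proof}

Following~\cite{BBBLc}, write
\[
   Z(m_0,\dots,m_{2n}):=\z(\{2\}^{m_0},3,\{2\}^{m_1},1,\{2\}^{m_2},\dots,
   3,\{2\}^{m_{2n-1}},1,\{2\}^{m_{2n}}).
\]

\begin{Cor}[Cyclic Insertion]
\label{cyclic}
Let $n$ and $m_0,\dots,m_{2n}$ be nonnegative integers, and put
$M:=m_0+\cdots+m_{2n}$. With subscripts read modulo $2n+1$,
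\[
   \sum_{r=0}^{2n}Z(m_r,\dots,m_{r+2n})=\frac{\pi^{4n+2M}}{(4n+2M+1)!}.
\]
\end{Cor}

\begin{proof}
For $r\in\Z$, let $B_r:=(ba)^{m_r+1}$ if $r$ is even, and
$B_r:=(ab)^{m_r+1}$ if $r$ is odd. Since $B_{r+2n+1}$ is $B_r$ with its
letters exchanged, the sequence $\cdots B_{-1}B_0B_1\cdots$ satisfies the
hypotheses of Theorem~\ref{general} with $N=4n+2M+2$. The pair $bb$ occurs
exactly at the junctions $B_{r-1}B_r$ with $r$ even. The word $u$ formed
by the next $N-2$ letters satisfies $bua=B_r\cdots B_{r+2n}$, that is,
\[
   u=(ab)^{m_r}\,aab\,(ab)^{m_{r+1}}\,b\,(ab)^{m_{r+2}}\cdots
     aab\,(ab)^{m_{r+2n-1}}\,b\,(ab)^{m_{r+2n}}.
\]
By~(\ref{kont}), $\int_0^1u=(-1)^MZ(m_r,\dots,m_{r+2n})$. In one period,
$r$ takes the values $0,2,\dots,4n$, which meet each residue modulo $2n+1$
once. Finally, $(\pi i)^{N-2}=(-1)^M\pi^{4n+2M}$.
\end{proof}

\begin{example}
The case $n=0$ is~(\ref{twos}). Thus the evaluation on which the earlier
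proofs depend is here a by-product. In particular, repeating the word
$babaabab$ gives $\z(2)=\pi^2/6$.
\end{example}

\begin{example}
Taking every $m_r$ equal to $m$ gives
\[
   \z(\{2\}^m,\{3,\{2\}^m,1,\{2\}^m\}^n)
   =\frac{2(m+1)\pi^{4(m+1)n+2m}}{(2(m+1)(2n+1))!},
\]
which was conjectured in~\cite{BBB} and left open
in~\cite[Section~6.2]{BBBL}.
\end{example}

\begin{remark}
Corollary~\ref{cyclic} is Conjecture~1 of~\cite{BBBLc}.
Theorem~\ref{general} is, in different notation, the real-valued form of
Charlton's generalization~\cite[Conjecture~6.1]{Char}. Both were proved by
Hirose and Sato~\cite{HS1}, using a multivariable block shuffle product.
Their argument is much longer, but it also gives the motivic statements,
which we do not address.
\end{remark}

\section{The Hypergeometric Factorization}
\label{S5}

In~\cite{BBBL}, formula~(\ref{zagier}) is deduced from an identity for the
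series
\[
   L(s_1,\dots,s_k;x):=\sum_{n_1>\cdots>n_k>0}x^{n_1}\prod_{j=1}^kn_j^{-s_j},
\]
where again the empty string gives $1$. We have not needed that identity,
but since its verification is left there to computer algebra, we include
one for completeness.

\begin{theorem}[{\cite[Theorem~11.1]{BBBL}}]
For complex $t$ and $|x|\le1$, with $\alpha:=\frac12t(1+i)$ and
$\beta:=\frac12t(1-i)$,
\[
   \sum_{n=0}^\infty L(\{3,1\}^n;x)\,t^{4n}
   ={}_2F_1(\alpha,-\alpha;1;x)\,{}_2F_1(\beta,-\beta;1;x).
\]
\end{theorem}

\begin{proof}
Let $\theta:=x\,d/dx$, $D:=(1-x)\,d/dx$ and
$\kappa:=\alpha^2=-\beta^2=it^2/2$. Call the two factors on the right $f$
and $g$. Their hypergeometric equations read $D\theta f=-\kappa f$ and
$D\theta g=\kappa g$. Since $\theta=\frac{x}{1-x}D$, the product rule gives
in turn
\[
   \theta^2(fg)=2\,\theta f\,\theta g,\qquad
   D\theta^2(fg)=2\kappa(g\,\theta f-f\,\theta g),\qquad
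   D^2\theta^2(fg)=-4\kappa^2fg.
\]
Thus $P=fg$ satisfies $D^2\theta^2P=t^4P$. So does the left-hand side,
because $\theta$ lowers a first argument $s_1\ge2$ of $L$ by one, and $D$
deletes a first argument $1$. Both sides are $1+O(x^2)$. Their difference
cannot have a lowest term of degree $m\ge2$, since $D^2\theta^2x^m$ begins
with $m^3(m-1)x^{m-2}$. Hence they agree as power series in $x$. These
converge absolutely for $|x|\le1$: on the left by Theorem~\ref{main}, and
on the right because the coefficients of $x^m$ in $f$ and $g$ are
$O(m^{-2})$.
\end{proof}

\begin{remark}
No novelty is claimed for this computation. It is the differential form of
the shuffle identity behind~(\ref{quadratic}); see~\cite{BBBLc,Wald}.
\end{remark}

\section{Open Questions}

Conjecture~2 of~\cite{BBBLc}, also settled in~\cite{HS1}, is a relation
among $Z$-values that is not of cyclic type. We do not know whether it has
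an equally short contour proof. The same question may be asked of the
evaluation of $\z(2,\{1,3\}^n)$ recorded in~\cite[Section~2]{BBBL}, in
which odd zeta values appear.

\begin{thebibliography}{99}

\bibitem{BBB}
J.~M. Borwein, D.~M. Bradley and D.~J. Broadhurst,
\emph{Evaluations of $k$-fold Euler/Zagier sums: a compendium of results
for arbitrary $k$}, Electron. J. Combin. \textbf{4} (1997), no.~2, \#R5.

\bibitem{BBBLc}
J.~M. Borwein, D.~M. Bradley, D.~J. Broadhurst and P.~Lison\v ek,
\emph{Combinatorial aspects of multiple zeta values},
Electron. J. Combin. \textbf{5} (1998), \#R38.

\bibitem{BBBL}
J.~M. Borwein, D.~M. Bradley, D.~J. Broadhurst and P.~Lison\v ek,
\emph{Special values of multiple polylogarithms},
Trans. Amer. Math. Soc. \textbf{353} (2001), 907--941; arXiv:math/9910045.

\bibitem{BB}
D.~Bowman and D.~M. Bradley,
\emph{The algebra and combinatorics of shuffles and multiple zeta values},
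J. Combin. Theory Ser. A \textbf{97} (2002), 43--61.

\bibitem{Char}
S.~Charlton,
\emph{The alternating block decomposition of iterated integrals, and
cyclic insertion on multiple zeta values}, arXiv:1703.03784.

\bibitem{Chen}
K.-T. Chen, \emph{Iterated path integrals},
Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem{Drin}
V.~G. Drinfeld,
\emph{On quasitriangular quasi-Hopf algebras and a group closely connected
with $\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$},
Leningrad Math. J. \textbf{2} (1991), 829--860.

\bibitem{HS1}
M.~Hirose and N.~Sato,
\emph{Block shuffle identities for multiple zeta values}, arXiv:2206.03458.

\bibitem{HS2}
M.~Hirose and N.~Sato,
\emph{The sandwiched cyclic sum formula and iterated integrals on loops},
arXiv:2612.37419.

\bibitem{Hoff}
M.~E. Hoffman, \emph{Multiple harmonic series},
Pacific J. Math. \textbf{152} (1992), 275--290.

\bibitem{Mun}
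S.~Muneta, \emph{A note on evaluations of multiple zeta values},
arXiv:0802.4331.

\bibitem{Wald}
M.~Waldschmidt, \emph{Lectures on Multiple Zeta Values},
lecture notes, IMSc, Chennai, 2011.

\bibitem{Zag}
D.~Zagier, \emph{Values of zeta functions and their applications},
First European Congress of Mathematics, Vol.~II, Birkh\"auser, 1994,
pp.~497--512.

\bibitem{Zhao}
J.~Zhao,
\emph{An exotic shuffle relation of $\z(\{2\}^m)$ and $\z(\{3,1\}^n)$},
arXiv:0707.3244.

\end{thebibliography}

\end{document}
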